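\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\F}{\mathbb F}
\newcommand{\J}{\mathbb J}
\newcommand{\bH}{\mathbf H}
\newcommand{\bW}{\mathbf W}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\img}{img}
\DeclareMathOperator{\supp}{supp}

\title{Burghelea's refinement of Betti numbers and homology,\\ one filtration at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burghelea attached to a continuous function on a compact ANR a configuration of points in the plane, which refines a Betti number, and a configuration of vector spaces, which refines the homology. We give a short proof of his theorems on decomposition, genericity, stability and Poincar\'e duality. Stability, with constant $1$, is obtained by sorting points along horizontal lines and then along vertical lines. Duality is obtained by taking a dual basis. Both arguments apply directly to continuous functions, with no approximation.

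Two clauses of the original theorems, both about scalar products, are false as stated. We give a counterexample and prove corrected forms.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a compact ANR, $\kappa$ a field and $f:X\to\R$ a continuous map. The sublevel and the superlevel sets of $f$ define two filtrations of $H_r(X)=H_r(X;\kappa)$. From them Burghelea \cite{B} constructs vector spaces $\hat\delta^f_r(z)$, $z\in\R^2$, of dimensions $\delta^f_r(z)$. His main results, Theorems 4.1--4.3 of \cite{B}, assert the following.
\begin{enumerate}
\item The spaces $\hat\delta^f_r(z)$ add up to $H_r(X)$ and sit at pairs of critical values. On polyhedra and Hilbert cube manifolds they generically have dimension at most one.
\item The configuration $\delta^f_r$ is a Lipschitz function of $f$.
\item On a closed oriented $n$-manifold, $\hat\delta^f_r(a,b)$ is dual to $\hat\delta^f_{n-r}(b,a)$.
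\item A scalar product on $H_r(X)$ realizes the $\hat\delta^f_r(z)$ as subspaces $\bH^f_r(z)$, which are mutually orthogonal and continuous in $f$.
\end{enumerate}

We prove (1)--(3) in Theorems \ref{T1}--\ref{T3}, with Lipschitz constant $1$ in place of $2$ and with topological manifolds in place of smooth ones. Both claims in (4), namely Theorems 4.1(3) and 4.2(2) of \cite{B}, fail already on a graph with three edges (Proposition \ref{Pex}). In their place we prove that a canonical orthogonal realization always exists, that it equals $\bH^f_r$ whenever the latter is orthogonal, and that $\bH^f_r$ is continuous on the set of maps where this happens.

The proof of stability in \cite{B}, which builds on \cite{BH}, starts with a local estimate near a tame map. It propagates the estimate along a path of piecewise linear maps, passes to limits, and reaches ANRs through the theorems of Edwards and Chapman on Hilbert cube manifolds. We replace all of this by one remark. If only the sublevel filtration is changed, the points of the configuration stay on their horizontal lines, and on a line points can be matched in increasing order. So we go from $f$ to $g$ through the pair made of the sublevel filtration of $g$ and the superlevel filtration of $f$. This pair need not come from a function, and the argument does not require it to.

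The constant $1$ is not new. The configuration $\delta^f_r$ is the essential part of the extended persistence diagram of Cohen-Steiner, Edelsbrunner and Harer \cite{CEH}, who prove stability and duality in that setting. Usher \cite{U} proves sharp stability and duality for abstract pairs of filtrations, also over Novikov fields. The bound follows as well from Bjerkevik's theorem on free two-parameter modules \cite{Bj}, which rests on Hall's marriage theorem, or from algebraic stability of barcodes, for which \cite{M} gives a recent proof by matrix reduction.

The closest earlier argument is the induced matching of Bauer and Lesnick \cite{BL}. The idea of moving one endpoint at a time and matching in sorted order is theirs. They factor a morphism of persistence modules through its image, compare the barcode of a module with those of its submodules and quotients, and control the unmatched bars. Here no modules or barcodes are needed. The intermediate object is already at hand, and each step is a bijection given by one dimension count. The common splitting of two filtrations (Proposition \ref{P1}) is classical; it is the Zassenhaus argument behind the Bruhat decomposition. Orthogonal differences like $\bH^f_r(z)$ are studied for ordinary persistence in \cite{GMW}.

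\section{Preliminary definitions}

\subsection{Configurations}

Give $\R^2$ the maximum norm. Let $\mathcal C_N$ be the set of unordered $N$-tuples in $\R^2$, viewed as multiplicity functions $\delta:\R^2\to\mathbb Z_{\ge0}$. The distance $\underline D(\delta,\tilde\delta)$ is the least $\eps$ for which some bijection between the two tuples moves each point by at most $\eps$. With $\R^2=\C$, the map $\delta\mapsto\prod_z(T-z)^{\delta(z)}$ is a homeomorphism of $\mathcal C_N$ onto the space of monic polynomials of degree $N$.

For a finite dimensional vector space $V$, let $\mathcal C_V$ be the set of decompositions $V=\bigoplus_{z\in\R^2}E(z)$. If $\kappa=\R$ or $\C$ and $V$ has a scalar product, $\mathcal C^O_V$ is the subset of orthogonal decompositions, and $A\ominus B$ is the orthogonal complement of $B$ in $A$.

There are two \emph{collision topologies}. Choose disjoint neighbourhoods $U_z$ of the points $z\in\supp E$. A basic neighbourhood of $E$ consists of the $\tilde E$, supported in $\bigcup U_z$, for which each $\bigoplus_{x\in U_z}\tilde E(x)$ equals $E(z)$ (the \emph{fine} topology), or lies in a given neighbourhood of $E(z)$ in the Grassmannian (the \emph{natural} topology, for $\kappa=\R,\C$). Continuity for the fine topology implies continuity for the natural one.

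\subsection{The two filtrations of a map}\label{S22}

A \emph{pair of filtrations} of a finite dimensional space $V$ consists of an increasing family of subspaces $\I_a$ and a decreasing family $\I^b$, $a,b\in\R$. Each family must take the values $0$ and $V$, and we require $\I_a=\bigcap_{t>a}\I_t$ and $\I^b=\bigcap_{t<b}\I^t$. Put
\[
\I_{a-}=\bigcup_{t<a}\I_t,\qquad \I^{b+}=\bigcup_{t>b}\I^t .
\]
The \emph{jumps} of the two filtrations are the $a$ with $\I_{a-}\ne\I_a$ and the $b$ with $\I^{b+}\neq\I^b$. There are finitely many. Two pairs $\I,\tilde\I$ are \emph{$\eps$-close} if, for all $a$ and $b$,
\[
\I_a\subseteq\tilde\I_{a+\eps},\qquad \tilde\I_a\subseteq\I_{a+\eps},\qquad
\I^b\subseteq\tilde\I^{b-\eps},\qquad \tilde\I^b\subseteq\I^{b-\eps}.
\]

Homology is singular, with coefficients in $\kappa$, and maps are continuous. A compact ANR $X$ is dominated by a finite complex, so $V=H_r(X)$ has finite dimension. A map $f:X\to\R$ defines the pair
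\begin{equation}\label{Edef}
\I^f_a=\bigcap_{t>a}\img\big(H_r(\{f<t\})\to V\big),\qquad
\I_f^b=\bigcap_{t<b}\img\big(H_r(\{f>t\})\to V\big).
\end{equation}
Since $\{f<t\}\subseteq\{g<t+\|f-g\|_\infty\}$, and likewise for superlevel sets, \emph{the pairs of $f$ and $g$ are $\|f-g\|_\infty$-close}.

In \cite{B} the filtrations are the images of the homology of $\{f\le a\}$ and $\{f\ge b\}$. These agree with \eqref{Edef} when the two sets are ANRs, as for the weakly tame maps of \cite{B}, because a neighbourhood of such a set deforms into it within $X$. They agree for all $f$ if \v Cech homology is used. Subsection \ref{S44} shows that the convention \eqref{Edef} is forced. As in \cite{B}, $CR(f)$ is the set of \emph{homologically critical values}, the numbers at which these images are not all locally constant. It contains every jump of \eqref{Edef}.

\subsection{Two classical theorems}

Each of the following is used once, the first for Theorem \ref{T3} and the second for the Hilbert cube case of Theorem \ref{T1}(4).
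\begin{itemize}
\item \emph{Poincar\'e duality} \cite[Section 3.3, Theorem 3.35]{H}. For a $\kappa$-oriented topological $n$-manifold $U$, the cap product gives isomorphisms $H^{n-r}_c(U)\to H_r(U)$. They commute with the maps induced by inclusions of open subsets.
\item \emph{Chapman's triangulation theorem} \cite{Ch}. A compact manifold modelled on the Hilbert cube $Q=[0,1]^\infty$ is homeomorphic to $K\times Q$ for a finite simplicial complex $K$.
\end{itemize}

\section{The configurations $\delta$ and $\hat\delta$}

This section is linear algebra. For a pair of filtrations of $V$ and $z=(a,b)$, put
\[
\F(z)=\I_a\cap\I^b,\qquad \F'(z)=(\I_{a-}\cap\I^b)+(\I_a\cap\I^{b+}),
\]
\[
\hat\delta(z)=\F(z)/\F'(z),\qquad \delta(z)=\dim\hat\delta(z).
\]
The quotient $\hat\delta(z)$ is the stable value of the direct limit over small boxes used in \cite{B}. It is zero unless both $a$ and $b$ are jumps. A \emph{splitting} is a choice, for every $z$, of a complement $E(z)$ of $\F'(z)$ in $\F(z)$. These are the images of the ``special splittings'' of \cite{B}.

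\begin{proposition}\label{P1}
A family of subspaces $E(z)$ is a splitting if and only if $V=\bigoplus_zE(z)$ and
\begin{equation}\label{Eadapt}
\I_a=\bigoplus_{a'\le a,\ b'\in\R}E(a',b'),\qquad
\I^b=\bigoplus_{a'\in\R,\ b'\ge b}E(a',b')\qquad\text{for all }a,b.
\end{equation}
In that case
\begin{equation}\label{EF}
\F(a,b)=\bigoplus_{a'\le a,\ b'\ge b}E(a',b'),
\end{equation}
and $\F'(a,b)$ is the same sum without the term $E(a,b)$.
\end{proposition}

\begin{proof}
A decomposition satisfying \eqref{Eadapt} gives the stated formulas for $\F$ and $\F'$, so it is a splitting. For the converse put
\[
\J(z)=\I_{a-}+(\I_a\cap\I^b),\qquad \J'(z)=\I_{a-}+(\I_a\cap\I^{b+}).
\]
Then $\F+\J'=\J$, and $\F\cap\J'=\F'$ by the modular law. Hence
\begin{equation}\label{EJ}
\hat\delta(z)=\J(z)/\J'(z)\ \text{ canonically},\qquad \J(z)=\J'(z)\oplus E(z).
\end{equation}
For fixed $a$ and decreasing $b$, the space $\J(a,b)$ grows from $\I_{a-}$ to $\I_a$ by the steps $\J'(a,b)\subseteq\J(a,b)$. Thus $\I_a=\I_{a-}\oplus\bigoplus_bE(a,b)$. Running through the jumps $a$ gives $V=\bigoplus_zE(z)$ and the first half of \eqref{Eadapt}. The second half follows by exchanging the roles of the two filtrations.
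\end{proof}

In particular $\delta\in\mathcal C_{\dim V}$.

\begin{proposition}\label{P2}
If two pairs $\I,\tilde\I$ are $\eps$-close, then $\underline D(\delta,\tilde\delta)\le\eps$.
\end{proposition}

\begin{proof}
Suppose first that the decreasing filtrations coincide, and fix $b$. By \eqref{EF}, the number of points of $\delta$ on the half-line $(-\infty,a]\times\{b\}$, with multiplicity, is
\[
n(a)=\dim\img\big(\I_a\cap\I^b\to\I^b/\I^{b+}\big).
\]
Define $\tilde n$ in the same way. Closeness gives $n(a)\le\tilde n(a+\eps)$ and $\tilde n(a)\le n(a+\eps)$. So $\delta$ and $\tilde\delta$ have equally many points on the line $\R\times\{b\}$, and their $k$-th points from the left, at $\min\{a:n(a)\ge k\}$ and $\min\{a:\tilde n(a)\ge k\}$, are at most $\eps$ apart. Doing this for every $b$ gives a bijection which moves points horizontally by at most $\eps$.

Symmetrically, if the increasing filtrations coincide, there is a bijection which moves points vertically by at most $\eps$. In general, compose the two bijections belonging to
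\[
(\I_\bullet,\I^\bullet)\ \longrightarrow\ (\tilde\I_\bullet,\I^\bullet)\ \longrightarrow\ (\tilde\I_\bullet,\tilde\I^\bullet).
\]
Each coordinate of each point is moved once, by at most $\eps$.
\end{proof}

\begin{proposition}\label{P3}
Equip $V^*$ with the pair of annihilators $\tilde\I_t=(\I^{t+})^\perp$, $\tilde\I^t=(\I_{t-})^\perp$. Then the evaluation $\F(a,b)\times\tilde\F(b,a)\to\kappa$ descends to a perfect pairing of $\F(a,b)/\F'(a,b)$ with $\tilde\F(b,a)/\tilde\F'(b,a)$.
\end{proposition}

\begin{proof}
Take a splitting $E$ and the dual decomposition $V^*=\bigoplus_zE(z)^*$. Taking annihilators in \eqref{Eadapt} shows that $\tilde E(b,a)=E(a,b)^*$ satisfies \eqref{Eadapt} for $\tilde\I$. By \eqref{EF}, $\F(a,b)$ is the sum of the $E(a',b')$ with $a'\le a$, $b'\ge b$, and $\tilde\F(b,a)$ is the sum of the $E(a',b')^*$ with $a'\ge a$, $b'\le b$. The only common index is $(a,b)$. So evaluation vanishes if either argument lies in the primed subspace, and what remains is the pairing of $E(a,b)$ with $E(a,b)^*$.
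\end{proof}

When $V$ has a scalar product we put
\[
\bH(z)=\F(z)\ominus\F'(z),\qquad \bW(z)=\J(z)\ominus\J'(z).
\]
The family $\bH$ is the configuration written $\hat{\hat\delta}$ in \cite{B}. Objects attached to the pair \eqref{Edef} carry the superscript $f$, and the subscript $r$ when the degree matters.

\section{The main results}

Throughout, $X$ is a compact ANR and $V=H_r(X)$. The space $C(X;\R)$ has the supremum norm, which induces the compact open topology.

\begin{theorem}[Topological results]\label{T1}
Let $f:X\to\R$ be a map.
\begin{enumerate}
\item If $\delta^f_r(a,b)\neq0$, then $a,b\in CR(f)$.
\item $\sum_z\delta^f_r(z)=\dim V$, and every splitting gives an isomorphism $\bigoplus_z\hat\delta^f_r(z)\to V$.
\item Let $V$ have a scalar product. Then $\bH^f\in\mathcal C_V$ and $\bW^f\in\mathcal C^O_V$, and both $\bH^f(z)$ and $\bW^f(z)$ are canonically isomorphic to $\hat\delta^f_r(z)$. If the $\bH^f(z)$ are mutually orthogonal, then $\bH^f=\bW^f$. For each $f$ this is the case for some scalar product.
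\item Let $X$ be a finite simplicial complex or a compact Hilbert cube manifold. For an open and dense set of maps $f$, each vertical line contains at most one point of $\delta^f_r$, counted with multiplicity. In particular $\delta^f_r$ then takes only the values $0$ and $1$.
\end{enumerate}
\end{theorem}

Let $\gamma(f)>0$ be the least distance between two distinct jumps of the same filtration of $f$, with $\gamma(f)=\infty$ if there are no two such jumps.

\begin{theorem}[Stability]\label{T2}
Let $f,g:X\to\R$ be maps and $\eps=\|f-g\|_\infty$.
\begin{enumerate}
\item $\underline D(\delta^f_r,\delta^g_r)\le\eps$. In particular $\delta^f_r$ and its polynomial are continuous in $f$.
\item If $2\eps<\gamma(f)$ and $E^g$ is any splitting for $g$, then the spaces
\[
E(z)=\bigoplus_{|x-z|\le\eps}E^g(x),\qquad z\in\supp\delta^f_r,
\]
form a splitting for $f$.
\item Let $V$ have a scalar product, and consider either collision topology. The assignment $f\mapsto\bH^f$ is continuous on the set of maps with $\bH^f\in\mathcal C^O_V$. The assignment $f\mapsto\bW^f$, defined on all of $C(X;\R)$, is continuous at each $f$ such that $\supp\delta^f_r$ meets every vertical line at most once.
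\end{enumerate}
\end{theorem}

For $f\ne g$, item 1 implies the bound $\underline D<2\eps$ of \cite{B}, also if $\R^2$ has the Euclidean norm.

\begin{theorem}[Poincar\'e duality]\label{T3}
Let $M$ be a closed $\kappa$-oriented topological $n$-manifold and $f:M\to\R$ a map.
\begin{enumerate}
\item $\delta^f_r(a,b)=\delta^f_{n-r}(b,a)$.
\item Poincar\'e duality induces canonical isomorphisms $\hat\delta^f_r(a,b)\cong\hat\delta^f_{n-r}(b,a)^*$. Hence any identification of these spaces with their duals gives an isomorphism of the configurations $\hat\delta^f_r$ and $\hat\delta^f_{n-r}\circ\tau$, where $\tau(a,b)=(b,a)$.\footnote{This is how we read Theorem 4.3(2) of \cite{B}. The proof there produces the same isomorphism onto the dual space.}
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{T1}}

Item 1 holds because $a$ and $b$ must be jumps. Item 2 is Proposition \ref{P1}.

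Item 3. The family $\bH$ is a splitting, so it lies in $\mathcal C_V$ and $\bH(z)\cong\hat\delta(z)$. The inclusions $\J'(z)\subseteq\J(z)$ are the successive steps of a single chain from $0$ to $V$. Hence the $\bW(z)$ are mutually orthogonal and span $V$, and $\bW(z)\cong\hat\delta(z)$ by \eqref{EJ}. By \eqref{Eadapt}, $\J'(z)$ is a sum of spaces $\bH(z')$ with $z'\ne z$. So if $\bH$ is orthogonal, \eqref{EJ} gives $\bH(z)=\bW(z)$. Finally, Proposition \ref{P1} shows that
\begin{equation}\label{Eorth}
\text{a splitting with mutually orthogonal terms equals }\bH,
\end{equation}
and any splitting is orthogonal for some scalar product.

Item 4. The condition is open by Proposition \ref{P2}. For density we must approximate a given $f$ by a map $g$ with $\dim\I^g_a/\I^g_{a-}\le1$ for all $a$. As in \cite{B}, we make the simplices enter one at a time.

Let $X$ be a finite complex, subdivided so that $f$ varies by less than $\eps$ on each simplex. Number the simplices $\sigma_1,\dots,\sigma_m$ in order of dimension and put $c_k=\max_{\sigma_k}f+k\eta$. For small $\eta\in(0,\eps/m)$ the $c_k$ are distinct, and they increase from a face to a simplex. Let $g$ be linear on the barycentric subdivision, with value $c_k$ at the barycentre of $\sigma_k$. Then $\|f-g\|_\infty<2\eps$. Shrinking to zero the barycentric coordinates of the vertices where $g\ge t$ deformation retracts $\{g<t\}$ onto the subcomplex $\bigcup_{c_k<t}\sigma_k$. These subcomplexes grow by one simplex at a time, so $\dim\I^g_a$ jumps by at most one.

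If $X=K\times Q$, then by uniform continuity $f$ is a uniform limit of maps $h\circ\pi$, where $\pi$ is the projection onto some $K\times[0,1]^k$. The remaining factor is contractible, so $\pi_*$ identifies the filtrations of $h\circ\pi$ and $h$. Apply the previous case to $h$. \qed

\subsection{Stability (proof of Theorem \ref{T2})}

Item 1 is Proposition \ref{P2}, since the pairs of $f$ and $g$ are $\eps$-close.

Item 2. By item 1, each $x\in\supp\delta^g_r$ is within $\eps$ of a point $z(x)\in\supp\delta^f_r$, which is unique because $2\eps<\gamma(f)$. So $V=\bigoplus_z E(z)$. If $a$ is a jump of $\I^f_\bullet$, then
\[
\I^f_a\subseteq\I^g_{a+\eps}\subseteq\I^f_{a+2\eps}=\I^f_a .
\]
Moreover $x$ has first coordinate at most $a+\eps$ exactly when $z(x)$ has first coordinate at most $a$. Thus the first half of \eqref{Eadapt} for $E^g$ implies the first half for $E$, at the jumps and therefore at all $a$. The second half is symmetric, and Proposition \ref{P1} applies.

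Item 3. Let $2\eps<\gamma(f)$. If $\bH^g$ is orthogonal, then grouping its terms as in item 2 gives an orthogonal splitting for $f$, which is $\bH^f$ by \eqref{Eorth}. With item 1, this is continuity for the fine topology.

The decomposition $\bW^g$ satisfies the first half of \eqref{Eadapt}. By the argument for item 2, grouping its terms gives an orthogonal decomposition which satisfies that half for $f$. If $z=(a,b)$ is the only point of $\supp\delta^f_r$ on its vertical line, the term at $z$ must then be $\I^f_a\ominus\I^f_{a-}=\bW^f(z)$. This again gives continuity for the fine topology. \qed

\subsection{Poincar\'e duality (proof of Theorem \ref{T3})}

Identify $H_r(M)$ with $H^{n-r}(M)=H_{n-r}(M)^*$, and let $U=\{f<t\}$. Cycles have compact support, so the image of $H_r(U)$ in $H_r(M)$ is $\I^f_{t-}(r)$. By duality for $U$, this is also the image of
\[
H^{n-r}_c(U)=\varinjlim_{s<t}H^{n-r}(M,\{f>s\})\longrightarrow H^{n-r}(M).
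\]
By the exact sequence of a pair, the image of the $s$-th term is the annihilator of $\img\big(H_{n-r}(\{f>s\})\to H_{n-r}(M)\big)$. In finite dimension, the increasing union of these annihilators is the annihilator of the intersection. This gives the first of the equalities
\[
\I^f_{t-}(r)=\I_f^t(n-r)^\perp,\qquad \I_f^{t+}(r)=\I^f_t(n-r)^\perp ,
\]
and the second is the first for $-f$. So the pairs of $f$ in degrees $r$ and $n-r$ are related as in Proposition \ref{P3}, which gives both items. \qed

\subsection{Comments on the original statements}\label{S44}

The first comment shows that Theorems 4.1(3) and 4.2(2) of \cite{B} had to be changed.

\begin{proposition}\label{Pex}
Let $X$ consist of two vertices joined by three edges, and let $V=H_1(X)$ with $\kappa=\R$ or $\C$.
\begin{enumerate}
\item For every scalar product on $V$, some piecewise linear $f$ has no orthogonal splitting. In particular $\bH^f\notin\mathcal C^O_V$.
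\item No choice of a splitting for each $f$ is continuous, in either collision topology. In particular $f\mapsto\bH^f$ is not.
\item No assignment $f\mapsto E^f\in\mathcal C_V$ with $\dim E^f=\delta^f_1$ is continuous for the fine topology.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L_i$ be the line spanned by the cycle which avoids the $i$-th edge. Then $L_1,L_2,L_3$ are distinct lines in the plane $V$. Let $\varphi_i$ and $\psi_i$ be tent functions of height $1$, supported on the two halves of the $i$-th edge. Consider $f=s\varphi_i-t\psi_j$ with $s,t\ge0$. The space $\I_a$ is $0$, $L_i$, $V$ for $a<0$, $0\le a<s$, $a\ge s$ respectively. The space $\I^b$ is $0$, $L_j$, $V$ for $b>0$, $-t<b\le0$, $b\le-t$ respectively. So the points of $\delta^f_1$ are
\[
(0,-t),\ (s,0)\quad\text{if }i\ne j,\qquad\qquad (0,0),\ (s,-t)\quad\text{if }i=j.
\]

For $f=s\varphi_i-\psi_3$ with $s>0$ and $i\in\{1,2\}$, the space $\F'$ vanishes at both points. The only splitting is therefore $E(0,-1)=L_i$, $E(s,0)=L_3$. Item 1 follows, since $L_1$ and $L_2$ cannot both be orthogonal to $L_3$. As $s\to0$, both families tend to $-\psi_3$, whose points $(0,-1)$ and $(0,0)$ are distinct. The line at $(0,-1)$ stays $L_1$ in one family and $L_2$ in the other, which proves item 2.

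For item 3, follow the loop of line segments $\varphi_1\to-\psi_1\to\varphi_2\to-\psi_3\to\varphi_1$. The two points never meet, and the one starting at $(0,0)$ is found at the successive corners at $(0,0)$, $(1,0)$, $(0,0)$, $(1,0)$. Fine continuity would keep its line constant. Then $E^{\varphi_1}(0,0)=E^{\varphi_1}(1,0)$, contradicting the directness of the sum.
\end{proof}

The faulty step in \cite{B} is the identity $\bH_r(B)=\bH_r(B_1)\oplus\bH_r(B_2)$ for a box cut in two: the first summand need not lie in $\bH_r(B)$. We do not address whether some orthogonal realization of $\hat\delta^f_r$ that is not a splitting can be continuous everywhere for the natural topology.

The second comment concerns \eqref{Edef}. Suppose one uses instead the images $K_a$ and $K^b$ of the singular homology of $\{f\le a\}$ and $\{f\ge b\}$. Then $\I_{a-}\subseteq K_a\subseteq\I_a$, and the chain in the proof of Proposition \ref{P1} bounds the total multiplicity by $\sum_a\dim K_a/\I_{a-}$. This equals $\dim V$ only if $K_a=\I_a$ for all $a$. The same holds for $K^b$. So whenever the multiplicities defined in that way add up to the Betti number, the two definitions coincide. They do not always add up. If $f$ is the distance to a Warsaw circle winding around an annulus and $r=1$, then $K_a=0$ for $a\le0$ and $K_a=V$ for $a>0$, so all those multiplicities vanish.

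\end{document}
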